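\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\Sph}{\mathbb S^{d-1}}\newcommand{\la}{\lambda}\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\cost}{cost}

\begin{document}
\title{\bfseries Gaussian polytopes: optimal cumulant bounds and exact tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volume and the face numbers of the convex hull of a Poisson point process with Gaussian intensity measure in $\RR^d$ are studied. We determine the growth of their cumulants, prove concentration inequalities with matching lower bounds, and identify the exact range of Gaussian moderate deviations. For the upper tail of the volume and, if $d\ge4$, the lower tail of every face number, we obtain exact logarithmic asymptotics on all scales from the standard deviation to the mean. Beyond the Gaussian range these tails are governed by outliers of the sample.
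\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{General introduction}

Fix $d\ge2$, let $\gamma_d$ be the standard Gaussian measure on $\RR^d$, and let $\eta$ be a Poisson point process with intensity measure $\la\gamma_d$. Its convex hull $K_\la$ is the Gaussian polytope. The typical behaviour of the volume $\vol(K_\la)$ and of the number $f_j(K_\la)$ of $j$-dimensional faces is well understood. For Gaussian samples, expectation asymptotics are due to Affentranger \cite{Aff} and Affentranger and Schneider \cite{AS}, and upper variance bounds to Hug and Reitzner \cite{HR}. B\'ar\'any and Vu \cite{BV} proved lower variance bounds and the central limit theorem, and Calka and Yukich \cite{CY} found the variance asymptotics and the scaling limit.

Atypical behaviour was investigated by Grote and Th\"ale \cite{GT}. They bounded the $k$th cumulant in terms of $(k!)^{3d+5}$ for the volume, $(k!)^{d+5}$ for the vertex number and $(k!)^{j(3d+1)+5}$ for $f_j$ with $j\geq1$. Through the theory of Saulis and Statulevi\v{c}ius \cite{SS} they deduced concentration inequalities and moderate deviation principles. Grote \cite{Gro} carried this method over to generalized Gamma polytopes, and we know of no better exponents. In \cite[Remark 3.6]{GT} the optimal exponent is left open, and it is doubted that it can be independent of $d$.

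The present paper settles this question. The exponent is $(d+1)/2$ for the volume, and $1$, $(d-1)/2$ or $d/2$ for the face numbers, in the last case with a logarithmic correction. We obtain
\begin{itemize}
\item[--] concentration inequalities with matching lower bounds (Theorem \ref{thm:conc}),
\item[--] optimal cumulant bounds (Theorem \ref{thm:cum}),
\item[--] the exact range of Gaussian moderate deviations (Theorem \ref{thm:mdp}),
\item[--] exact tail asymptotics beyond this range, up to large deviations (Theorem \ref{thm:exact}).
\end{itemize}

The cumulant bound comes from a cluster expansion, on blocks whose size depends on $k$ and for power series truncated at order $k$. Its inductive scheme is classical \cite{Dob,GK}, and expansions with non-analytic derivative bounds are familiar from disordered spin systems \cite{DKP}. The competition between a Gaussian term and one big jump in Theorem \ref{thm:exact} goes back, for independent summands, to Nagaev \cite{Nag}; see also \cite{BKLP}.

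Section \ref{sec:prelim} writes the functionals as sums of local scores. In Section \ref{sec:main} the main results are derived from a moment estimate and the cumulant bound, which are proved in Sections \ref{sec:mom} and \ref{sec:cum}.

\subsection{Statement of the main results}

Constants $c,C,C_1,\ldots\in(0,\infty)$ depend only on $d$, as does the meaning of `sufficiently large $\la$'. We write $\kappa_d$ for the volume of the unit ball, $\nu$ for the uniform distribution on $\Sph$, and put $N:=(\log\la)^{(d-1)/2}$. It is known, see \cite{CY}, that
\begin{equation}\label{eq:known}
\EE\vol(K_\la)\sim\kappa_d(2\log\la)^{d/2},\quad \var\vol(K_\la)\asymp \frac N{\log\la},\quad \EE f_j(K_\la)\asymp\var f_j(K_\la)\asymp N.
\end{equation}
Let $Y_\la$ be $\vol(K_\la)$ or $f_j(K_\la)$ with $0\le j\le d-1$, and let $\widehat Y_\la:=(Y_\la-\EE Y_\la)/\sqrt{\var Y_\la}$. To each functional we attach a function $\psi$, and we let $y_\la>0$ solve $\psi(y^2)=y\sqrt N$.
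\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cl|c|c}
&functional&$\psi(p)$&order of $y_\la$\\\hline
(a)&volume&$p^{(d+1)/2}$&$(\log\la)^{\frac{d-1}{4d}}$\\
(b)&$f_j$, $d\in\{2,3\}$&$p$&$(\log\la)^{\frac{d-1}4}$\\
(c)&$f_j$, $d\ge4$, $d$ odd or $j<\frac d2-1$&$p^{(d-1)/2}$&$(\log\la)^{\frac{d-1}{4(d-2)}}$\\
(d)&$f_j$, $d\ge4$ even, $j\ge\frac d2-1$&$(p/\log(e+p))^{d/2}$&$(\log\la)^{\frac14}(\log\log\la)^{\frac d{2d-2}}$
\end{tabular}
\end{center}
We begin with the sharp form of \cite[Theorem 1.1]{GT}. Define
\[
I_\la(y):=\begin{cases}
\min\big\{y^2,\ \max\{(y(\log\la)^{\frac{d-1}4})^{\frac2{d+1}},\,(y(\log\la)^{\frac{d-3}4})^{\frac2d}\}\big\}&\text{in case (a)},\\[1mm]
\min\big\{y^2,\ \psi^{-1}(y\sqrt N)\big\}&\text{in cases (b)--(d)}.
\end{cases}
\]

\begin{thm}[Concentration inequalities]\label{thm:conc}
Let $\la$ be sufficiently large.
\begin{description}
\item[(i)] For all $y\ge0$ one has $\PP(|\widehat Y_\la|\ge y)\le2\exp(-c\,I_\la(y))$.
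\item[(ii)] Conversely, $\PP(|\widehat Y_\la|\ge y)\ge c\exp(-C\,I_\la(y))$ for all $y\ge0$ in cases (a) and (d), and for $0\le y\le c\sqrt N$ in cases (b) and (c).
\end{description}
\end{thm}

Write $c^k[X]$ for the $k$th cumulant of a random variable $X$.

\begin{thm}[Cumulant bounds]\label{thm:cum}
For sufficiently large $\la$ and all $k\ge2$,
\[
|c^k[\vol(K_\la)]|\le N(\log\la)^{-k/2}(C\psi(k))^k\qquad\text{and}\qquad|c^k[f_j(K_\la)]|\le N(C\psi(k))^k.
\]
In cases (a), (c) and (d) this becomes false if $\psi$ is replaced by any function that is $o(\psi)$.
\end{thm}

In case (b) the bound is $NC^kk!$, the ideal form mentioned in \cite[Remark 3.6]{GT}. Next, let $\Phi$ be the standard Gaussian distribution function.

\begin{thm}[Gaussian range]\label{thm:mdp}
\begin{description}
\item[(i)] For sufficiently large $\la$, $0\le y\le c\,y_\la$ and both signs,
\[
\Big|\log\frac{\PP(\pm\widehat Y_\la\ge y)}{1-\Phi(y)}\Big|\le C\,\frac{1+y^3}{y_\la}.
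\]
\item[(ii)] Let $a_\la\to\infty$ and $a_\la\sqrt{\var Y_\la}=o(\EE Y_\la)$. Then $\widehat Y_\la/a_\la$ satisfies a moderate deviation principle with speed $a_\la^2$ and rate function $x^2/2$ if and only if $a_\la=o(y_\la)$.
\end{description}
\end{thm}

For the volume, the range in \cite{GT} is $a_\la=o((\log\la)^{(d-1)/(4(6d+9))})$. Our last result describes what happens at and beyond $y_\la$. For a finite set $X\subset\{x\in\RR^d:\|x\|\ge1\}$ put $\cost(X):=\sum_{x\in X}(\|x\|^2-1)$. Let $B(r)$ be the centred ball of radius $r$. We distinguish two situations by a sign:
\begin{align*}
(+)\quad& Y_\la=\vol(K_\la),&G(X)&:=\kappa_d^{-1}\vol(\conv(B(1)\cup X))-1,&\omega&:=\frac{\kappa_{d-1}}{d(d+1)\kappa_d},\\
(-)\quad& Y_\la=f_j(K_\la),\ d\ge4,&G(X)&:=\nu\big(\{u:\max_{x\in X}\langle x,u\rangle\ge1\}\big),&\omega&:=\frac{\kappa_{d-1}}{d\kappa_d}.
\end{align*}
In both, $J(s):=\inf\{\cost(X):G(X)\ge s\}$, where $s\in[0,\infty)$ for $(+)$ and $s\in[0,1)$ for $(-)$.

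\begin{thm}[Exact tail asymptotics]\label{thm:exact}
The function $J$ is continuous, and $J(s)\sim(s/\omega)^{2/(d\pm1)}$ as $s\to0$. Let $s=s_\la$ stay in a compact subset of the domain of $J$ and satisfy $s\,\EE Y_\la/\sqrt{\var Y_\la}\to\infty$. Then, as $\la\to\infty$,
\begin{equation}\label{eq:exact}
-\log\PP\big(\pm(Y_\la-\EE Y_\la)\ge s\,\EE Y_\la\big)\sim\min_{0\le s'\le s}\Big\{\frac{(s-s')^2(\EE Y_\la)^2}{2\var Y_\la}+J(s')\log\la\Big\}.
\end{equation}
In particular, for fixed $s>0$ the probability is $\la^{-J(s)+o(1)}$.
\end{thm}

\begin{remark}
\begin{itemize}
\item[(i)] For $s\to0$ the rate in \eqref{eq:exact} is explicit, and its second term is the price of a single outlier. Such a point increases the volume but destroys faces. This is why the heavy tail in case (c) is the lower one, and why $J$ does not depend on $j$. In case (d) the upper tail is heavier still, because of clusters of points that form a cyclic polytope.
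\item[(ii)] In cases (b) and (c), Theorem \ref{thm:conc} is shown to be sharp only for deviations up to a constant fraction of the mean. We do not determine the tail beyond that, and we do not treat the empirical measures of \cite{GT}.
\end{itemize}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Put $D:=d-1$, $\beta:=\max\{1,D/2\}$ and $\mu:=\la\gamma_d$. In all four cases $\psi(p)/p$ is non-decreasing, and
\begin{equation}\label{eq:psi}
\psi(p)\ge cp^\beta,\qquad\psi(tp)\le t^d\psi(p)\qquad(p,t\ge1).
\end{equation}

\subsection{Heights, cells and depths}

We use a variant of the scaling in \cite{CY}. Define $R$ by $\la(2\pi)^{-d/2}e^{-R^2/2}=R$, so that $R^2\sim2\log\la$ and $R^D\asymp N$. The \emph{height} of $x\in\RR^d$ is $h(x):=(\|x\|^2-R^2)/2$, and $h_+:=\max\{h,0\}$. The density of $\mu$ is $Re^{-h}$. Let $\rho(x,y)$ be $R$ times the angle between $x$ and $y$. Unless stated otherwise, distances refer to $\rho$.

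Let $Z\subset\Sph$ be a maximal $1$-separated set, with Voronoi \emph{cells} $Q_z$, $z\in Z$. Then $|Z|\asymp N$, and a ball of radius $r\ge1$ meets at most $Cr^D$ cells. The \emph{column} $C_z$ is the cone over $Q_z$. In polar coordinates,
\begin{equation}\label{eq:mass}
\mu(C_z\cap\{h\in\mathrm dt\})\asymp e^{-t}(1+2t/R^2)^{(d-2)/2}\,\mathrm dt\qquad(t>-R^2/2).
\end{equation}
Put $\delta:=1/(2d)$ and $\ell_\infty:=\lfloor(1-\delta/12)R^2/2\rfloor$. The \emph{depth} $\ell_z$ is the least integer $\ell\in[1,\ell_\infty)$ such that $\eta\cap C_z$ has a point with $-\ell\le h\le0$. If there is none, we put $\ell_z:=\ell_\infty$ and call $z$ \emph{exceptional}. The depths are independent, and by \eqref{eq:mass},
\begin{equation}\label{eq:depth}
\PP(\ell_z\ge\ell)\le C\exp(-ce^\ell).
\end{equation}
For $1\le\ell<\ell_\infty$ let $E_{z,\ell}:=\{x:\langle x,u\rangle\ge\sqrt{R^2-2\ell-4}\text{ for some }u\in Q_z\}$.

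\begin{lem}\label{lem:geo}
\begin{description}
\item[(i)] If $\ell_z\le\ell<\ell_\infty$ and $u\in Q_z$, then $\max_{x\in\eta}\langle x,u\rangle\ge\sqrt{R^2-2\ell-4}$. Hence the facets of $K_\la$ with outer normal in $Q_z$ lie in $E_{z,\ell}$ and are determined by $\eta\cap E_{z,\ell}$.
\item[(ii)] Every $x\in E_{z,\ell}$ satisfies $h(x)\ge-\ell-2$ and $\rho(x,z)\le C\sqrt{h(x)+\ell+3}$.
\item[(iii)] $\int_{E_{z,\ell}}e^{2h_+/3}\,\mathrm d\mu\le Ce^\ell$.
\end{description}
\end{lem}
\begin{proof}
In (i) there is $x\in\eta\cap C_z$ with $\|x\|^2\ge R^2-2\ell$, at an angle at most $2/R$ from $u$. Thus $\langle x,u\rangle^2\ge(R^2-2\ell)(1-4/R^2)$. In (ii), the angle $\theta<\pi/2$ between $x$ and a suitable $u\in Q_z$ satisfies $\|x\|^2\sin^2\theta\le2h(x)+2\ell+4$, and $\|x\|\ge cR$. For (iii), the part of $E_{z,\ell}$ with $n\le h+\ell+2<n+1$ meets at most $C(n+1)^{D/2}$ columns. Each contributes at most $C(n+1)^de^{\ell-n/3}$.
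\end{proof}

\subsection{The scores}

Let $H=H(\eta)$ be $R(\vol(K_\la)-\vol(B(R)))$ or $f_j(K_\la)$. By \eqref{eq:known}, $\sigma^2:=\var H\asymp N$.

Facets, that is, faces of dimension $d-1$, are almost surely simplices. Call a facet $F$ \emph{outer} if its outer normal $u_F$ has positive scalar product with the points of $F$. The cones $\operatorname{pos}F$ over the outer facets have disjoint interiors, and they tile $\RR^d$ if $0$ is an interior point of $K_\la$. For the volume put
\[
g(F):=R\big(\vol(\conv(\{0\}\cup F))-\vol(B(R)\cap\operatorname{pos}F)\big).
\]
For $f_j$, let $g(F)$ be the sum of the normalized internal angles of $\operatorname{pos}F$ at the cones over the $j$-faces of $F$. The angles at a given $j$-face of $K_\la$ add up to at most $1$, with equality if the cones tile $\RR^d$.

For non-exceptional $z$ define $X_z:=\sum_{F:\,u_F\in Q_z}g(F)$. If no cell is exceptional, then $0$ is an interior point of $K_\la$ and
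\[
H=\sum_{z\in Z}X_z.
\]
Otherwise we put $X_z:=0$ for all exceptional cells but the first in a fixed order, and define the score of the first so that this identity holds. For face numbers all $X_z$ are non-negative. By Lemma \ref{lem:geo}, and trivially for $\ell=\ell_\infty\asymp R^2$,
\begin{equation}\label{eq:local}
\one\{\ell_z=\ell\}X_z\ \text{ depends only on the points $x\in\eta$ with }\ \rho(x,z)\le C\sqrt{h_+(x)+\ell}.
\end{equation}

\begin{prop}[Moment estimate]\label{prop:mom}
For sufficiently large $\la$, all $U\subseteq Z$ and $p\ge1$,
\[
\Big\|\sum_{z\in U}|X_z|\Big\|_p\le C(|U|+\psi(p)).
\]
The same holds if $\eta$ is replaced by its restriction to any Borel set containing $\{h\le0\}$.
\end{prop}

\subsection{Sums with short-range dependence}

\begin{lem}\label{lem:short}
Consider a point process with independent columns. For $z\in U\subseteq Z$ let $W_z$ be determined by the columns within distance $r\ge1$ of $z$, with $|W_z|\le a$, and let $W:=\sum_{z\in U}W_z$.
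\begin{description}
\item[(i)] If $W_z\ge0$ and $\EE W_z\le C_1$ for all $z$, then $\PP(W\ge C(|U|+r^Dap))\le e^{-p}$.
\item[(ii)] $\PP(|W-\EE W|\ge t)\le2\exp(-ct^2/(r^Da^2|U|))$.
\item[(iii)] $|c^k[W]|\le|U|\,k!\,(Cr^Da)^k$ for all $k$.
\end{description}
\end{lem}
\begin{proof}
As in \cite{Jan}, split $U$ into $\chi\le Cr^D$ classes of independent variables. H\"older's inequality gives $\EE e^{\theta W}\le\prod_z(\EE e^{\chi\theta W_z})^{1/\chi}$. Part (i) follows with $\theta=1/(\chi a)$, and (ii) from Hoeffding's lemma. For (iii) we use \cite[Chapter 9]{FMN}: a sum of $n$ variables bounded by $a$, with a dependency graph of maximal degree $\Delta$, has $k$th cumulant at most $2^{k-1}k^{k-2}n(\Delta+1)^{k-1}a^k$ in absolute value.
\end{proof}

\section{Proof of the main results}\label{sec:main}

Here we assume Proposition \ref{prop:mom} and the upper bound of Theorem \ref{thm:cum}, which reads $|c^k[H]|\le N(C\psi(k))^k$.

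\subsection{Consequences of the cumulant bound}

Since $(\psi(k)/k)^2\le C^k$, we have for every $p\geq2$
\begin{equation}\label{eq:cumV}
|c^k[H]|\le Nk!\,C^kV^{k-2}\quad(2\le k\le p),\qquad V:=\max\{1,\psi(p)/p\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:conc} (i)]
For even $p$ and $0<\tau\le1/(2CV)$, the moment-cumulant formula gives
\[
\EE(H-\EE H)^p\le p!\,\tau^{-p}\exp\Big(\sum_{k=2}^p\frac{|c^k[H]|\tau^k}{k!}\Big)\le p!\,\tau^{-p}\exp(2C^2N\tau^2).
\]
The choice $\tau=\min\{\sqrt{p/N},1/(2CV)\}$ yields
\begin{equation}\label{eq:centred}
\|H-\EE H\|_p\le C(\sqrt{Np}+pV).
\end{equation}
By Markov's inequality, $\PP(|H-\EE H|\ge t)\le2\exp(-c\min\{t^2/N,\psi^{-1}(t)\})$ for all $t\geq0$. With $t=y\sigma$ this is the claim, except for the volume with $t\ge CR^{d+1}$. In that range a deviation of size $t$ requires a point of norm at least $r:=(t/(\kappa_dR))^{1/d}\ge2R$, which has probability at most $e^{-cr^2}$.
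\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mdp} (i) and of sufficiency in (ii)]
We use a result of Rudzkis, Saulis and Statulevi\v{c}ius, see \cite[Lemma 2.2]{SS} or \cite[Theorem 2.2]{DJS}. Let $X$ have mean $0$ and variance $1$. Suppose that $|c^k[X]|\le(k-2)!/\Delta^{k-2}$ for $3\le k\le n+2$, where $n\le2\Delta^2$ is even and positive. Then, for $0\le y\le\sqrt n/(6\sqrt e)$,
\[
\PP(X\ge y)=(1-\Phi(y))\,e^{O(y^3/\Delta)}\big(1+O((1+y)/\sqrt n)\big)
\]
with absolute implied constants. Apply \eqref{eq:cumV} with $p=y_\la^2$, so that $V=\sqrt N/y_\la$. The hypothesis then holds for $X=\pm\widehat Y_\la$ with $\Delta\asymp y_\la$ and $n\asymp y_\la^2$, which proves (i). If $a_\la=o(y_\la)$, then (i) gives $\log\PP(\pm\widehat Y_\la\ge xa_\la)\sim-x^2a_\la^2/2$ for each $x>0$. This implies the moderate deviation principle.
\end{proof}

\subsection{The effect of outliers}

\begin{lem}\label{lem:J}
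The function $J$ is continuous and $J(s)\sim(s/\omega)^{2/(d\pm1)}$ as $s\to0$. Moreover, $G(X)\le C\cost(X)^{(d\pm1)/2}$ whenever the cost is bounded, with $C$ depending on that bound.
\end{lem}
\begin{proof}
Let $p=\cost(X)$. In situation $(-)$, the cap $\{u:\langle x,u\rangle\ge1\}$ has angular radius $\arctan\sqrt{\|x\|^2-1}$. Hence $G(X)\le\omega\sum_{x}(\|x\|^2-1)^{D/2}\le\omega p^{D/2}$, with asymptotic equality for a single point as $p\to0$.

In situation $(+)$ we use a radial version of the shadow systems of Rogers and Shephard \cite{RS}. Let $u_i$ be finitely many unit vectors whose convex hull has $0$ in its interior. We claim that $\phi(a):=\vol(\conv\{e^{a_i}u_i\})$ is convex in $a=(a_i)$. Given $a^0$, triangulate the boundary of the corresponding hull using its vertices. For any $a$, the simplices spanned by $0$ and the moved boundary simplices lie in the new hull and have disjoint interiors. Their total volume is a positive combination of exponentials of linear functions of $a$, and it equals $\phi(a)$ at $a^0$. So $\phi$ is a supremum of convex functions.

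Now approximate $B(1)$ by inscribed polytopes and note that $\sum_x\log\|x\|\le p/2$. A convex function on a simplex is maximal at a vertex, so $G(X)\le G(\{e^{p/2}u\})$ for $u\in\Sph$. An elementary integration gives $G(\{(1+a)u\})\sim\omega(2a)^{(d+1)/2}$ as $a\to0$. This proves all statements except continuity.

For continuity it suffices to raise $G(X)$ by a definite amount at a small extra cost, locally uniformly. For $(+)$, move a point of largest norm outwards by $\eps$, starting from a point of $\Sph$ if $X$ is empty. This adds volume at least $c\eps^d$, with $c$ depending on a bound for the cost. For $(-)$, add a cap of radius $\eps$. By averaging over its position, it can be placed so as to add measure at least $c\eps^D(1-G(X))$.
\end{proof}

We now separate the outliers from a regular background. Let $m\in\{2\log N,(\log N)^2\}$, $\ell_0:=\lceil2\log m\rceil$ and $r_\pm^2:=R^2\pm2m$. Put $\eta^*:=\eta\cap\{h>m\}$ and $\eta^\circ:=\eta\setminus\eta^*$. Call a column \emph{regular} if $\ell_z\le\ell_0$ and it contains at most $m^3$ points with $-\ell_0-2\le h\le m$. By \eqref{eq:mass} and \eqref{eq:depth}, a column is irregular with probability at most $Ce^{-cm^2}$.

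Let $\mathcal I$ be the set of irregular columns. Replace $\eta^\circ$ in each of them by an independent sample conditioned to be regular, and call the result $\eta'$, with convex hull $K'$. Then $\eta'$, $\mathcal I$ and $\eta^*$ are independent, $\eta'$ has independent columns, and $\PP(\eta=\eta')\to1$. By Lemma \ref{lem:geo}, $B(r_-)\subseteq K'\subseteq B(r_+)$. Also, each cell contains at most $m^C$ facet normals of $K'$, $|X_z(\eta')|\le m^C$, and $X_z(\eta')$ depends only on the columns within distance $C\sqrt m$ of $z$.

For the rest of this subsection $m=(\log N)^2$. Then $\eta'$ is distributed as $\eta$ conditioned on an event whose complement is less likely than any power of $1/N$. Since $\|H\|_4\le CN$ by Proposition \ref{prop:mom}, the mean and variance of $H(\eta')$ differ from those of $H$ by $o(1)$. Put $\xi:=\pm(H(\eta')-\EE H(\eta'))$. Lemma \ref{lem:short} (iii) shows that
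\begin{equation}\label{eq:mgf}
\log\EE e^{\theta\xi}=(1+o(1))\,\theta^2\sigma^2/2\qquad\text{uniformly for }|\theta|\le N^{-1/7}.
\end{equation}
For $S:=\sum_{x\in\eta^*}h(x)$ and fixed $\eps>0$, \eqref{eq:mass} gives $\log\EE e^{(1-\eps)S}\le\int_{\{h>m\}}e^{(1-\eps)h}\,\mathrm d\mu\to0$. Hence, for large $\la$,
\begin{equation}\label{eq:S}
\PP(S\ge x)\le2e^{-(1-\eps)x}\qquad(x\ge0).
\end{equation}

Let $s$ be as in Theorem \ref{thm:exact}. Put $M:=R\,\EE\vol(K_\la)$ for $(+)$ and $M:=\EE f_j(K_\la)$ for $(-)$, so that $M\asymp R^{d\pm1}$. Let $t:=sM\gg\sqrt N$, and let $b=b(s)$ be the right-hand side of \eqref{eq:exact}. Lemma \ref{lem:J} and $d\pm1\ge3$ imply
\begin{equation}\label{eq:b}
b\to\infty,\qquad b=O(t^{2/(d\pm1)}),\qquad b/t=O(N^{-1/6}).
\end{equation}

\begin{lem}\label{lem:compare}
Fix $\eps>0$ and let $\la$ be large. Condition on values of $\mathcal I$ and $\eta^*$ with $|\mathcal I|\le b$ and $S\le2b$, and put $G^*:=G(\eta^*/R)$. Then, with probability at least $1-e^{-2b}$,
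\[
\pm(H-\EE H)\le\xi+MG^*+\eps t.
\]
If moreover $\mathcal I=\emptyset$ and $|\eta^*|=O(1)$, then $\pm(H-\EE H)\ge\xi+MG^*-\eps t$ with the same probability.
\end{lem}
\begin{proof}
Since $\cost(\eta^*/R)=2S/R^2$, Lemma \ref{lem:J} and \eqref{eq:b} give $MG^*=O(t)$.

\emph{The volume.} Let $\Sigma$ be the set of points of $B(r_+)\setminus B(r_-)$ within distance $C\sqrt m$ of an irregular column or within distance $C\sqrt{h(y)}$ of some $y\in\eta^*$. By \eqref{eq:b},
\[
R\vol(\Sigma)\le Cm(bm^{D/2}+S^\beta)=o(t).
\]
A point $x\in B(r_+)\cap K_\la\setminus K'$ is separated from $K'$ in some direction $u$. Then $\langle x,u\rangle>r_-$, and $\langle y,u\rangle>r_-$ for some $y\in\eta\setminus\eta'$. As in Lemma \ref{lem:geo} (ii), it follows that $x\in\Sigma$. Put $L_\pm:=\conv(B(r_\pm)\cup\eta^*)$. Since $K_\la\subseteq L_+$,
\[
\vol(K_\la)-\vol(K')\le\vol(L_+\setminus B(r_+))+\vol(\Sigma)\le\kappa_dr_+^dG^*+\vol(\Sigma).
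\]
If $\mathcal I=\emptyset$, then $K_\la\supseteq K'\cup L_-$. The same separation argument gives $L_-\cap B(r_+)\setminus B(r_-)\subseteq\Sigma$, so
\[
\vol(K_\la)-\vol(K')\ge\vol(L_-\setminus B(r_+))\ge\kappa_dr_-^dG^*-\vol(\Sigma).
\]
As $R\kappa_dr_\pm^d\sim M$, both claims follow.

\emph{The face numbers.} For $x\in\eta^*$ consider the cap $\{u:\langle x,u\rangle\ge R\}$, whose radius is at most $\sqrt{2h(x)}$. Call a cell a \emph{rim cell} if it is within distance $C\sqrt m$ of an irregular column or of the boundary of one of these caps. Since $D\ge3$, \eqref{eq:b} shows that there are at most $m^C(b+S^{(D-1)/2})=O(m^Ct^{1-1/D})$ rim cells. Let $A$ consist of the rim cells and the cells meeting a cap. Then $M\nu(\bigcup_{z\in A}Q_z)=MG^*+o(t)$ and $|A|=O(t)$.

We use that $\cos(\theta+\theta')\le\cos\theta\cos\theta'$ for acute angles. If $C$ is large enough, it shows that $\max_{x\in\eta^*}\langle x,u\rangle$ is smaller than $r_-$ on all cells outside $A$, and larger than $r_+$ on all cells of $A$ that are not rim cells. By Lemma \ref{lem:geo}, $X_z(\eta)=X_z(\eta')$ for $z\notin A$. Thus
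\[
H=H(\eta')-\sum_{z\in A}X_z(\eta')+\sum_{z\in A}X_z(\eta).
\]
The measure $\sum_{F\text{ outer}}g(F)\delta_{u_F}$ generated by $\eta$ has a rotation invariant law. Hence $\EE X_z(\eta')=M\nu(Q_z)+o(1/N)$. By Lemma \ref{lem:short} (ii), the first sum differs from $MG^*$ by at most $\eps t/2$, except with probability $\exp(-t/m^C)\le e^{-2b}$.

The second sum is non-negative, which gives the first claim. Now let $\mathcal I=\emptyset$ and $|\eta^*|=O(1)$. Each rim cell contributes at most $m^C$. The facets belonging to the other cells of $A$ are spanned by $\eta^*$ alone, so they contribute $O(1)$ in total. The second sum is therefore $o(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Passing to subsequences, we may assume that $s\to s_0$. If $s_0=0$, we may replace $J(s')$ by $(s'/\omega)^{2/(d\pm1)}$. If $s_0>0$, then $b\sim J(s_0)\log\la$, because $M^2/\sigma^2\gg\log\la$. In either case, multiplying $s$ by a constant close to $1$ changes $b(s)$ asymptotically by a factor close to $1$. It therefore suffices to prove both bounds with errors $O(\eps t)$ in the deviation and $O(\eps b)$ in the exponent.

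\emph{Upper bound.} We have $\PP(|\mathcal I|>b)\le(CNe^{-cm^2})^b\le e^{-2b}$, and $\PP(S>2b)\le e^{-b}$ by \eqref{eq:S}. By Lemma \ref{lem:compare} it remains to estimate $\PP(\xi+MG^*\ge(1-\eps)t)$. For $x\ge\eps t$, Markov's inequality with $\theta=\min\{x/\sigma^2,4b/x\}$, together with \eqref{eq:mgf} and \eqref{eq:b}, gives
\[
\PP(\xi\ge x)\le\exp\big(-(1-o(1))\min\{x^2/(2\sigma^2),2b\}\big).
\]
By \eqref{eq:S},
\[
\PP(G^*\ge s')\le\PP(S\ge R^2J(s')/2)\le2\exp(-(1-2\eps)J(s')\log\la).
\]
Now split according to the integer part of $G^*/(\eps s)$ and use the independence of $\xi$ and $G^*$. This leaves $O(1/\eps)$ terms, each at most $2\exp(-(1-2\eps)\min\{2b,b((1-2\eps)s)\})$.

\emph{Lower bound.} We require $\mathcal I=\emptyset$, which has probability tending to $1$, and prescribe $\eta^*$.

If $s_0>0$, fix $X\subset\{\|x\|>1\}$ with $G(X)\ge s_0$ and $\cost(X)\le(1+\eps)J(s_0)$. With probability $\la^{-\cost(X)+o(1)}$, the set $\eta^*$ consists of one point in each Euclidean unit ball around a point of $RX$. Then $G^*\to G(X)$. Also $\PP(\xi\ge-\eps t)\to1$, and Lemma \ref{lem:compare} applies.

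If $s_0=0$, let $s'$ attain the minimum in \eqref{eq:exact}. If $s'\le\eps s$, take $\eta^*=\emptyset$. Otherwise put $h_0:=(s'/\omega)^{2/(d\pm1)}R^2/2$, so that $h_0\gg m$ and $h_0\sim J(s')\log\la$. With probability at least $ce^{-h_0}$, the set $\eta^*$ is a single point with height in $[h_0,h_0+1]$, and then $G^*\sim s'$. Finally, put $x:=(s-s')M$. If $x\le\eps t$, then $\PP(\xi\ge x-2\eps t)\to1$. If $x>\eps t$, then $x/\sigma^2\le2b/x=O(N^{-1/6})$, so \eqref{eq:mgf} and the G\"artner--Ellis theorem give $\log\PP(\xi\ge x)\sim-x^2/(2\sigma^2)$. Independence and Lemma \ref{lem:compare} complete the proof.
\end{proof}

\subsection{Proof of optimality}

\begin{lem}\label{lem:cyclic}
In case (d), $\PP(H-\EE H\ge t)\ge\exp(-Ct^{2/d}\log t)$ for large $\la$ and all $t\ge\sqrt N$.
\end{lem}
\begin{proof}
Take $m=2\log N$. With probability at least $1/2$ all columns are regular and $H(\eta^\circ)\ge\EE H-2\sigma$. Let $r^2:=R^2+6\log N$, and write $x=(x',r+\tau/R)$ with $x'\in\RR^D$. In the coordinates $(x',\tau)$ the density of $\mu$ is $e^{-h}$. For even $n$ and $\theta_i:=i/n$, $1\le i\le n$, consider the points with $(x',\tau)=(\theta_i,\ldots,\theta_i^{d-1},-\theta_i^d)$. Their heights are $3\log N+O(1)$.

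Choose $d/2$ of the pairs $\{\theta_{2i-1},\theta_{2i}\}$. The polynomial $\theta^d+\sum_{k<d}a_k\theta^k$ with these roots has bounded coefficients, and it is at least $n^{-d}$ at the other $\theta_i$. So the hyperplane $\tau=a_0+\sum_{k\geq1}a_kx'_k$ contains the $d$ chosen points and lies above the others by at least $n^{-d}$. The Vandermonde determinant of the roots is at least $n^{-d^2}$. Hence, if every point is moved by at most $n^{-C}$ in these coordinates, the hyperplane through the chosen points still has bounded coefficients and lies above the others. Its Euclidean distance from $0$ is at least $r-C/R>r_+$.

Suppose that $\eta^*$ consists of exactly one point in each of these $n$ neighbourhoods. This event is independent of $\eta^\circ$ and has probability at least $\exp(-Cn\log(nN))$. On it, all $\binom{n/2}{d/2}$ choices give facets of $K_\la$, and they contain different sets of $d/2$ even-indexed points. As $j+1\ge d/2$, there are at least $2^{-d}\binom{n/2}{d/2}$ new $j$-faces. Only facets of $\conv(\eta^\circ)$ with normal within distance $C\sqrt m$ of the last coordinate direction are destroyed, so at most $m^C$ faces are lost. It suffices to take $n\asymp t^{2/d}$.
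\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc} (ii)]
For $y\le cy_\la$ we have $I_\la(y)\asymp y^2$, and Theorem \ref{thm:mdp} (i) applies. This settles case (b). Now let $y\ge cy_\la$ and $t=y\sigma$, so that $\psi^{-1}(t)\le CI_\la(y)$. Case (d) follows from Lemma \ref{lem:cyclic}.

Theorem \ref{thm:exact} holds along every sequence, and hence uniformly. In cases (a) and (c) it bounds the probability from below by $\exp(-Ct^{2/(d\pm1)})$ for $t\le M/2$. There remains the volume with $t\ge M/2$. Put $r:=C(t/R)^{1/d}$. With probability at least $e^{-Cr^2}$ there are points of $\eta$ in the Euclidean unit balls around $0,re_1,\ldots,re_d$, where $e_1,\dots,e_d$ is the standard basis. Then $\vol(K_\la)\ge cr^d\ge3t/R$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:mdp} (ii)]
Suppose that $a_\la\ge\eps y_\la$ along a subsequence, which is impossible in case (b). For fixed $x\ge1$, monotonicity of $\psi(p)/p$ gives $\psi^{-1}(xa_\la\sqrt N)\le C_\eps xa_\la^2$. By Theorem \ref{thm:conc} (ii), $\PP(|\widehat Y_\la|\ge xa_\la)\ge c\exp(-C'_\eps xa_\la^2)$ for large $\la$. For large $x$ this contradicts the rate $x^2/2$.
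\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{thm:cum}]
Choose even $p=p_\la$ with $y_\la^2\ll p\ll\log\la$. Then $\sqrt{Np}=o(\psi(p))$. If the bound held with a function that is $o(\psi)$, then \eqref{eq:cumV} would hold with some $V=o(\psi(p)/p)$. By \eqref{eq:centred}, $\|H-\EE H\|_p=o(\psi(p))$. But Theorem \ref{thm:conc} (ii) gives $\PP(|H-\EE H|\ge\psi(p))\ge e^{-Cp}$, and hence $\|H-\EE H\|_p\ge c\psi(p)$.
\end{proof}

\section{Moment estimates}\label{sec:mom}

This section proves Proposition \ref{prop:mom}. Deleting points of positive height does not affect the depths, and all other estimates below use only upper bounds on the intensity. So the restricted processes need no separate treatment. We start with a crude version of B\'ar\'any's estimate for points in convex position \cite{Bar}.

\begin{lem}\label{lem:convex}
A Poisson process in $\RR^d$ with density at most $ae^{-\|x\|}$ contains $n$ points in convex position with probability at most $(Ca/n^{1+\delta})^n$. The same bound holds with $a=\la$ for $\eta$, and with $a=e^\ell$ for $\eta\cap C_z\cap\{h\ge-\ell-2\}$ if $1\le\ell<\ell_\infty$.
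\end{lem}
\begin{proof}
Let $T=1+\log n$ and $k=\lfloor n^{1/d}\rfloor$, and divide $[-T,T]^d$ into $k^d$ equal cubes. The boundary of a convex set meets at most $Ck^{d-1}$ of them. So the $n$ points lie in one of at most $2^n$ sets, each the union of that many cubes and the complement of $[-T,T]^d$. Each set has intensity at most $Ca(T^d/k+T^{d-1}e^{-T})\le Can^{-\delta}$. Now use that a Poisson variable with mean $v$ is at least $n$ with probability at most $(ev/n)^n$.

The claim for $\eta$ is immediate. For a column, let $z=e_d$ and $r^2=R^2-2\ell-4$, so that $r\asymp R$. Write $x=(x',r+\tau/R)$. On the set in question $\tau\ge-C$. Thus the density in these coordinates is $e^{-h}\le Ce^\ell\exp(-c|\tau|-\|x'\|^2/2)$. Convex position is affinely invariant.
\end{proof}

For $f_j$ put $q:=\min\{j+1,\lfloor d/2\rfloor\}$. In all cases $(p/\log p)^q\le C\psi(p)$ for $p\geq2$.

\begin{lem}\label{lem:seidel}
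Let $\mathcal F$ be a family of outer facets, and let $\varphi$ be the number of $(q-1)$-faces contained in at least one of them. Then $\sum_{F\in\mathcal F}g(F)\le C\varphi$.
\end{lem}
\begin{proof}
If $q=j+1$, use that the angles at a $j$-face add up to at most $1$. Otherwise it suffices to show $|\mathcal F|\le2\varphi$, and we may assume that $K_\la$ is $d$-dimensional. We follow Seidel \cite{Sei}. Order the vertices of a simple polytope dual to $K_\la$ by a generic linear functional. Each vertex has $\lceil d/2\rceil$ ascending or $\lceil d/2\rceil$ descending edges, so it is the lowest or highest vertex of a $\lceil d/2\rceil$-face. Such a face serves at most two vertices and is dual to a $(q-1)$-face of $K_\la$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
We show that, for $p\ge p_0=p_0(d)$ and $|U|\le\psi(p)$,
\begin{equation}\label{eq:tail}
\PP\Big(\sum_{z\in U}|X_z|>C\psi(p)\Big)\le Ce^{-p}.
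\end{equation}
This suffices. Given $p$ and $U$, let $p_1$ be the least number with $p_1\ge\max\{p,p_0\}$ and $\psi(p_1)\ge|U|$. Integrating \eqref{eq:tail} over $[p_1,\infty)$ and using \eqref{eq:psi} bounds the $L^{p_1}$-norm by $C\psi(p_1)\le C(|U|+\psi(p))$. Below, `likely' means outside an event of probability at most $Ce^{-p}$.

\emph{Step 1: $p\ge\la^{1-\delta/4}$.} For the volume, $\sum_z|X_z|\le C(R^2+\max_{x\in\eta}h_+(x))^{(d+1)/2}$, and likely all heights are at most $2p$. For face numbers, $\sum_z|X_z|=f_j\le C(1+f_0)^q$ by the upper bound theorem. Since $\la\le p^{1+\delta/2}$, Lemma \ref{lem:convex} shows that likely $f_0\le Cp/\log p$. This gives \eqref{eq:tail}.

\emph{Step 2: high points.} From now on $p<\la^{1-\delta/4}$, so that $L:=\lceil\log p+C\rceil<\ell_\infty$. By \eqref{eq:depth} the event $\mathcal G:=\{\ell_z\le L\text{ for all }z\in U\}$ is likely, and we work on it. Let $\mathcal F$ be the family of facets with normal in $\bigcup_{z\in U}Q_z$. They lie in $E:=\bigcup_{z\in U}E_{z,L}$.

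Call $x\in\eta\cap E$ \emph{high} if $h(x)>C_2\log p$, and let $S$ now be the sum of the heights of the high points. If $C_2$ is large, then $C_2\log p\geq L$, and Lemma \ref{lem:geo} (iii) gives $\log\EE e^{S/2}\le C|U|e^Lp^{-C_2/6}\le1$. So likely $S\le2p$. By Lemma \ref{lem:geo} (ii), the points of $E_{z,L}$ with height at most $C_2\log p$ lie within distance $C\sqrt{\log p}$ of $z$.

\emph{Step 3: the volume.} Put $\alpha:=(d+1)/2$. In polar coordinates one finds, for $u\in\Sph$ and $w\ge1$,
\[
R\vol\{x:\rho(x,u)\le C\sqrt w,\ |h(x)|\le3w\}\le CR\min\{1,(w/R^2)^{D/2}\}\,w\,(R^2+w)^{(d-2)/2}\le Cw^\alpha.
\]
Let $w_z$ be the maximum of $\ell_z$ and the heights of the non-high points of $\eta\cap E_{z,\ell_z}$, and put $w_z:=0$ if $\ell_z>L$. Group the facets in $\mathcal F$ by their highest vertex $x$ if it is high, and otherwise by the cell $z$ of their normal. For each facet of a group, the part of $\operatorname{pos}F$ between $F$ and $\partial B(R)$ lies in one set as above, with $w=h(x)$ or $w=w_z$. The cones do not overlap, so
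\[
\sum_{z\in U}|X_z|\le CS^\alpha+C\sum_{z\in U}w_z^\alpha.
\]
By \eqref{eq:depth} and Lemma \ref{lem:geo} (iii), $\EE w_z^\alpha\le C$. By Lemma \ref{lem:short} (i), the last sum is likely at most $C(|U|+p(\log p)^C)$. This gives \eqref{eq:tail}.

\emph{Step 4: face numbers with $q=1$.} By Lemma \ref{lem:seidel} it suffices to bound $\varphi$, which is at most the number of points in $\bigcup_{z\in U}E_{z,\ell_z}$. Sum over the values of the depths and use the Cauchy--Schwarz inequality, \eqref{eq:depth} and Lemma \ref{lem:geo} (iii). For a small constant $\theta>0$ this gives
\[
\EE[e^{\theta\varphi}\one_{\mathcal G}]\le\Big(\sum_{\ell\ge1}C\exp(-ce^\ell+C\theta e^\ell)\Big)^{|U|}\le C^{|U|}.
\]
So likely $\varphi\le C(|U|+p)$.

\emph{Step 5: crowded columns.} It remains to treat $q\ge2$, where $d\ge4$ and $\beta=D/2\ge3/2$. Let $\mathcal V$ be the set of vertices of the facets in $\mathcal F$, and put $m_0:=p^{1/(6D)}$. Call the column $C_i$ \emph{crowded} if the number $n_i$ of its non-high points in $\mathcal V$ exceeds $m_0$. We claim that likely
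\begin{equation}\label{eq:crowd}
\sum_{i\text{ crowded}}n_i\le Cp/\log p.
\end{equation}
Let $v_i(\ell)$ be the largest number of points of $\eta\cap C_i\cap\{h\ge-\ell-2\}$ in convex position. Let $A_i$ be the largest of the $v_i(\ell)$, $1\le\ell<\ell_\infty$, for which $v_i(\ell)^{1+\delta/2}\ge e^\ell$, and $A_i:=0$ if there is none. The $A_i$ are independent, and $\PP(A_i=n)\le(Cn^{-\delta/2})^n$ by Lemma \ref{lem:convex}.

For crowded $i$, choose $z\in U$ of largest depth within distance $C\sqrt{\log p}$ of $i$. Then $m_0<n_i\le v_i(\ell_z)$. Hence either $n_i\le A_i$, or $n_i\le m_0^{-\delta/2}e^{\ell_z}$ and $e^{\ell_z}>m_0$. Therefore
\[
\sum_{i\text{ crowded}}n_i\le\sum_iA_i\one\{A_i>m_0\}+C(\log p)^{D/2}m_0^{-\delta/2}\sum_{z\in U}e^{\ell_z}\one\{e^{\ell_z}>m_0\},
\]
where $i$ runs over the at most $p^C$ columns within distance $C\sqrt{\log p}$ of $U$. Both sums on the right have independent terms. The exponential moments of these terms are at most $1+Ce^{-cm_0}$, at the parameter $\frac\delta4\log m_0$ for the first sum and at a small constant parameter for the second. So likely the first sum is at most $Cp/\log p$ and the second at most $Cp$. This proves \eqref{eq:crowd}.

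\emph{Step 6: counting faces.} Call a point of $\mathcal V$ \emph{heavy} if it is high or lies in a crowded column, and \emph{light} otherwise. By Step 2 and \eqref{eq:crowd}, likely the number $n^*$ of heavy points is at most $Cp/\log p$. Let $a_z$ and $b_z$ be the numbers of heavy and light points in $E_{z,\ell_z}$. A $(q-1)$-face either has only heavy vertices or has a light one. Since $q-1\le\beta-1/2$, Young's inequality gives
\begin{equation}\label{eq:young}
\varphi\le(n^*)^q+\sum_{z\in U}b_z(a_z+b_z)^{q-1}\le(n^*)^q+C\sum_{z\in U}a_z^\beta+C\sum_{z\in U}b_z^D.
\end{equation}
A point $x$ lies in $E_{z,\ell_z}$ for at most $C(h_+(x)+L)^\beta$ cells $z\in U$. By Minkowski's inequality,
\[
\Big(\sum_{z\in U}a_z^\beta\Big)^{1/\beta}\le C\sum_{x\text{ heavy}}(h_+(x)+L)\le C(S+n^*\log p)\le Cp.
\]
Finally, let $m_z$ be the number of non-high points of $\eta\cap E_{z,\ell_z}$, with $m_z:=0$ if $\ell_z>L$. Then $b_z\le\min\{m_z,m_0^2\}$, because each of the $C(\log p)^{D/2}$ relevant columns has at most $m_0$ light points. By the Cauchy--Schwarz inequality, as in Step 4, $\EE m_z^D\le C$. Apply Lemma \ref{lem:short} (i) to $\min\{m_z,m_0^2\}^D\le p^{1/3}$. It shows that likely $\sum_zb_z^D\le C(|U|+p^{3/2})$. So \eqref{eq:young} yields $\varphi\le C((p/\log p)^q+p^\beta+|U|)\le C\psi(p)$, and Lemma \ref{lem:seidel} gives \eqref{eq:tail}.
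\end{proof}

\section{Proof of the cumulant bound}\label{sec:cum}

Fix $k\ge2$ and put $V:=\max\{1,\psi(k)/k\}$ and $\Lambda:=V^{1/D}$. We prove that $|c^k[H]|\le Nk!(CV)^k$, which is the upper bound in Theorem \ref{thm:cum}. We first expand the moment generating function as a sum over vertex sets of a graph, then estimate the sum over connected sets, and finally take the logarithm. No constant depends on $k$.

We compute in the algebra $\RR[t]/(t^{k+1})$. For $\tau>0$ it carries the submultiplicative norm $\|f\|:=\sum_{n\le k}|f_n|\tau^n$, where $f_n$ is the coefficient of $t^n$. Put $e_k(x):=\sum_{n\le k}x^n/n!$, so that $e_k(x+y)\le e_k(x)e_k(y)$ for $x,y\ge0$. A product of more than $k$ elements without constant term vanishes. Hence, for such elements $\zeta_i$,
\begin{equation}\label{eq:nil}
\Big\|\prod_i(1+\zeta_i)\Big\|\le e_k\Big(\sum_i\|\zeta_i\|\Big).
\end{equation}
This replaces the exponential moments of the range of dependence, which are too large for the usual convergence criteria.

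\subsection{The expansion}

Choose a maximal $\Lambda$-separated subset of $Z$, and attach each cell to a nearest of these centres. This partitions $Z$ into \emph{blocks} $B$ of at most $CV$ cells. A ball of radius $r\Lambda$, $r\ge1$, contains at most $Cr^D$ centres. Put
\[
Y_B:=\sum_{z\in B}X_z,\qquad s_B:=\big\lceil\max_{z\in B}\sqrt{\ell_z}/\Lambda\big\rceil.
\]
By \eqref{eq:depth} and $V=\Lambda^D$ we have $\PP(s_B=s)\le C\exp(-ce^s)$.

A \emph{site} is a pair $v=(B,s)$, where $s$ is a possible value of $s_B$. It carries the random element $g_v:=\one\{s_B=s\}(e^{tY_B}-1)$. A \emph{box} is a pair $(B,r)$ with $r\in\mathbb N$. It stands for the part of the columns of $B$ with $r^2\Lambda^2<h\le(r+1)^2\Lambda^2$, which has $\mu$-measure at most $Ce^{-r^2\Lambda^2/2}$. The set $\{h\le\Lambda^2\}$ is the \emph{base}. By Proposition \ref{prop:mom} and uniform integrability, we may restrict $\eta$ to the base and finitely many boxes.

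Sites and boxes are the vertices of a graph. Write $|v|$ for the second coordinate of $v$. Join two distinct vertices $v,v'$, not both boxes, if the centres of their blocks are within distance $C_3\Lambda(|v|+|v'|)$. By \eqref{eq:local} we can choose $C_3$ such that $g_v$ depends only on the base points within distance $C_3\Lambda|v|$ of the centre and on the boxes adjacent to $v$.

For a set $\mathcal A$ of boxes let $\eta_{\mathcal A}$ be the restriction of $\eta$ to the base and $\mathcal A$. For a vertex set $T$ with sites $\mathcal S$ and boxes $\mathcal A$ define
\[
w(T):=\EE\sum_{\mathcal A'\subseteq\mathcal A}(-1)^{|\mathcal A\setminus\mathcal A'|}\prod_{v\in\mathcal S}g_v(\eta_{\mathcal A'}).
\]
We have $e^{tH}=\prod_{v\text{ site}}(1+g_v)$, so M\"obius inversion gives
\begin{equation}\label{eq:expansion}
\EE e^{tH}=\sum_Tw(T).
\end{equation}
If $T$ is the disjoint union of $T_1$ and $T_2$ with no edge between them, the alternating sum factorizes. The factors depend on disjoint parts of $\eta$, so $w(T)=w(T_1)w(T_2)$. Moreover, $w(\emptyset)=1$, and $w(T)=0$ for non-empty $T$ unless $1\le|\mathcal S|\le k$.

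\begin{lem}\label{lem:weight}
Put $u_v:=C\exp(-ce^{|v|})$ for sites and $u_v:=C\exp(-|v|^2\Lambda^2/4)$ for boxes, with suitable constants. Let $0<\theta\le1/2$ and $\tau:=\theta^2/(CV)$. For $T\ne\emptyset$ the element $w(T)$ has no constant term, and
\[
\|w(T)\|\le2\theta^{2|\mathcal S|}\prod_{v\in T}u_v.
\]
\end{lem}
\begin{proof}
We may assume that the sites belong to distinct blocks, since otherwise $w(T)=0$. The alternating sum vanishes unless every box of $\mathcal A$ contains a point and $s_B=s$ for all $(B,s)\in\mathcal S$. These events are independent. The coefficient of $t^n$ in $\prod_{v\in\mathcal S}g_v$ is zero for $n<|\mathcal S|$, and otherwise at most $(\sum_{(B,s)\in\mathcal S}|Y_B|)^n/n!$ in absolute value. For $|\mathcal S|\le n\le k$ and every $\mathcal A'$, Proposition \ref{prop:mom} gives
\[
\Big\|\sum_{(B,s)\in\mathcal S}|Y_B(\eta_{\mathcal A'})|\Big\|_{2n}\le C(|\mathcal S|V+\psi(2n))\le CnV.
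\]
By the Cauchy--Schwarz inequality, the $n$th coefficient of $w(T)$ is at most $(CV)^n\prod_{v\in T}u_v$ in absolute value. Here the factor $2^{|\mathcal A|}$ is absorbed into the $u_v$. Now sum over $n\ge|\mathcal S|$.
\end{proof}

\subsection{Summation over connected sets}

Let $\mathcal N(v)$ consist of $v$ and its neighbours. Counting centres gives
\begin{equation}\label{eq:nbr}
\sum_{v'\in\mathcal N(v)}u_{v'}^{1/3}\le C|v|^D,\qquad\sum_vu_v^{1/3}\le CN.
\end{equation}
The block size was chosen to ensure the following estimate: there is $\eps_1>0$ such that
\begin{equation}\label{eq:key}
e_k(\eps_1|v|^D)\le Cu_v^{-1/3}\qquad\text{for all vertices }v.
\end{equation}
For sites this is clear. For a box put $x=|v|^2\Lambda^2\ge1$. By \eqref{eq:psi}, $|v|^D=x^{D/2}/V\le Cx^\beta k^{1-\beta}$. Since $n!\le k^n$ for $n\le k$,
\[
e_k(\eps_1|v|^D)\le\sum_{n\le k}\Big(\frac{(C\eps_1)^{n/\beta}x^n}{n!}\Big)^\beta\le\exp\big(\beta(C\eps_1)^{1/\beta}x\big),
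\]
which is at most $e^{x/12}$ for small $\eps_1$.

\begin{lem}\label{lem:trees}
There is a constant $C_4\ge1$ such that, for all sufficiently small $\theta$ and all $v$,
\[
\sum_{T\ni v\text{ connected}}\|w(T)\|\prod_{v'\in T}e_k(\eps_1|v'|^D)\le2\theta C_4u_v^{1/3}.
\]
\end{lem}
\begin{proof}
Put $\tilde u_v:=Cu_v^{2/3}$ for boxes and $\tilde u_v:=\theta Cu_v^{2/3}$ for sites. Let $P_n(v)$ be the sum of $\prod_{v'\in T}\tilde u_{v'}$ over all connected $T\ni v$ with at most $n$ vertices and at most $k$ sites. By Lemma \ref{lem:weight}, \eqref{eq:key} and $|\mathcal S|\ge1$, the sum in question is at most $2\theta\sup_nP_n(v)$.

We show by induction that $P_n(v)\le C_4u_v^{1/3}$ for boxes and $P_n(v)\le\sqrt\theta\,u_v^{1/3}$ for sites, starting from $P_0=0$. Every component of $T\setminus\{v\}$ contains a neighbour of $v$. If $v$ is a box, its neighbours are sites, so there are at most $k$ components. By \eqref{eq:nbr} and \eqref{eq:key}, for small $\theta$,
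\[
P_{n+1}(v)\le\tilde u_v\,e_k\Big(\sum_{v'\text{ adjacent to }v}P_n(v')\Big)\le\tilde u_v\,e_k(C\sqrt\theta\,|v|^D)\le C_4u_v^{1/3}.
\]
This fixes $C_4$, independently of $\theta$. If $v$ is a site, then $P_{n+1}(v)\le\tilde u_v\exp(CC_4|v|^D)$. As $u_v$ decays doubly exponentially, this is at most $\sqrt\theta\,u_v^{1/3}$ for small $\theta$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:cum}]
For a vertex set $W$ put $\Xi_W:=\sum_{T\subseteq W}w(T)$. It has constant term $1$ and is therefore invertible. Choose $\eps>0$ so small that, for all $v$,
\[
\eps u_v^{1/3}\le\tfrac12\qquad\text{and}\qquad2\eps\sum_{v'\in\mathcal N(v)}u_{v'}^{1/3}\le\eps_1|v|^D.
\]
Then fix $\theta$ as in Lemma \ref{lem:trees} with $2\theta C_4\le\eps$. We claim that
\begin{equation}\label{eq:ratio}
\big\|\Xi_W/\Xi_{W\setminus\{v\}}-1\big\|\le\eps u_v^{1/3}\qquad(v\in W),
\end{equation}
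and argue by induction on $|W|$. Put $\mathcal N(T):=\bigcup_{v'\in T}\mathcal N(v')$. Splitting off the component of $v$ gives
\[
\frac{\Xi_W}{\Xi_{W\setminus\{v\}}}-1=\sum_{\substack{v\in T\subseteq W\\T\text{ connected}}}w(T)\,\frac{\Xi_{W\setminus\mathcal N(T)}}{\Xi_{W\setminus\{v\}}}.
\]
Remove the vertices $v'\ne v$ of $W\cap\mathcal N(T)$ one at a time. By the induction hypothesis, the last ratio becomes a product of factors $1+\zeta_{v'}$, where $\zeta_{v'}$ has no constant term and $\|\zeta_{v'}\|\le2\eps u_{v'}^{1/3}$. By \eqref{eq:nil} its norm is at most $\prod_{v'\in T}e_k(\eps_1|v'|^D)$. Lemma \ref{lem:trees} now gives \eqref{eq:ratio}.

By \eqref{eq:expansion}, $\EE e^{tH}$ is a telescoping product of the ratios in \eqref{eq:ratio}, one for each vertex. Taking logarithms and using \eqref{eq:nbr}, we arrive at
\[
\frac{|c^k[H]|}{k!}\,\tau^k\le\big\|\log\EE e^{tH}\big\|\le2\eps\sum_vu_v^{1/3}\le CN.
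\]
Since $\tau=c/V$, this gives $|c^k[H]|\le Nk!(CV)^k\le N(C\psi(k))^k$.
\end{proof}

\end{document}
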